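\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Legendrian foliations and holonomy]{Legendrian foliations in contact manifolds: Holonomy and the $h$-principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an existence $h$-principle for Legendrian foliations in arbitrary contact manifolds of dimension at least five. If a codimension one foliation of a closed manifold has a dense leaf with nontrivial linear holonomy, then it embeds with Legendrian leaves whenever it does so formally. For minimal foliations this is sharp: the $h$-principle holds if and only if there is holonomy. It follows that in dimensions at least seven every formal Legendrian foliation is isotopic to a genuine one, and that a minimal foliation with holonomy on a closed oriented 3-manifold embeds in the standard contact 5-sphere exactly when its Euler class vanishes.
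\end{abstract}

\maketitle

\section{introduction}

Let $(M^{2n+1},\xi=\ker\alpha)$ be a contact manifold, not necessarily compact. Throughout, $n\geq2$, all objects are smooth, and all hyperplane fields are co-oriented. A {\em Legendrian foliation} in $M$ is a coisotropic submanifold $Y$ of dimension $n+1$. Equivalently, $\beta=\alpha|_Y$ satisfies $\beta\wedge d\beta=0$. Away from the {\em singular locus} $S(Y)=\{\beta=0\}$, the kernel of $\beta$ defines a codimension one foliation $\F$ whose leaves are Legendrian.

Huang \cite{Hu} and Niederkr\"uger \cite{Ni2} showed that every nonsingular codimension one foliation arises in this way, and that it determines the germ of the contact structure along $Y$. Huang \cite[\S1]{Hu} asks how the dynamics of $\F$ is related to this germ. We study this question through the embedding problem: in which contact manifolds does a given germ occur?

For overtwisted $M$ the problem is topological, by Borman--Eliashberg--Murphy \cite{BEM}. For tight $M$ there are geometric obstructions. Plastikstufes \cite{Ni1} and bordered Legendrian open books \cite{MNW} obstruct fillings. If $\F$ is defined by a closed form, then $Y$ is pre-Lagrangian \cite{EHS} and inherits the rigidity of Lagrangian embeddings. There are also explicit constructions, such as Mori's embedding of the Reeb foliation in the standard $S^5$ \cite{Mo}, but we know of no general existence theorem in tight manifolds. We prove one here, and show that holonomy decides between flexibility and rigidity.

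Let $\F$ be a nonsingular codimension one foliation of a closed connected manifold $Y^{n+1}$. A {\em realization} of $\F$ in $M$ is an embedding $g:Y\to M$ such that $g^*\alpha$ defines $\F$. A {\em formal realization} is an embedding $f:Y\to M$ covered by a homotopy of injective bundle maps $F_s:TY\to TM$ such that $F_0=df$, the form $F_1^*\alpha$ defines $\F$, and $F_1(T\F)$ is Lagrangian in $\xi$. The latter notion makes sense for any hyperplane field in place of $T\F$. A leaf is {\em hyperbolic} if it contains a loop whose holonomy has derivative different from $1$. A foliation is {\em minimal} if all its leaves are dense.

\begin{theorem}\label{thm:main}
Suppose that $\F$ has a dense hyperbolic leaf. Then every formal realization of $\F$, in any contact manifold $(M^{2n+1},\xi)$, is smoothly concordant to a realization. If $n\geq3$, it is smoothly isotopic to a realization.
\end{theorem}

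\begin{theorem}\label{thm:dichotomy}
For a minimal foliation $\F$ the following are equivalent:
\begin{enumerate}
\item some leaf of $\F$ has nontrivial holonomy;
\item every formal realization of $\F$, in any contact manifold, is homotopic as a map to a realization.
\end{enumerate}
\end{theorem}

When the foliation is not prescribed, no dynamical hypothesis is needed.

\begin{theorem}\label{thm:all}
Let $n\geq3$, and let $f:Y\to(M^{2n+1},\xi)$ be a formal realization of a hyperplane field $\h$. Then $f$ is isotopic to a realization of a minimal foliation homotopic to $\h$.
\end{theorem}

In the lowest dimension the formal condition is easy to state.

\begin{theorem}\label{thm:S5}
Let $\F$ be a foliation of a closed oriented $3$-manifold with a dense hyperbolic leaf, for instance a minimal foliation with holonomy. Then $\F$ has a realization in the standard contact $S^5$ if and only if the Euler class of $T\F$ is zero.
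\end{theorem}

Theorem \ref{thm:main} is a special case of the following statement, which allows the singularities studied in \cite{Hu}.

\begin{theorem}\label{thm:germ}
Let $Y\subset(N^{2n+1},\zeta)$ be a closed Legendrian foliation with a dense hyperbolic leaf, such that $S(Y)$ is empty or a closed $(n-1)$-dimensional submanifold. Let $f:N\to(M^{2n+1},\xi)$ be an embedding such that $f^*\xi$ is homotopic to $\zeta$ as an almost contact structure. Then a neighborhood of $Y$ has a contact embedding $g$ into $M$ such that $g|_Y$ is concordant to $f|_Y$, and isotopic to it if $n\geq3$. In particular, the germ along $Y$ embeds in a closed Stein fillable contact manifold.
\end{theorem}

\begin{remark}
Since $M$ is arbitrary, the realization can be found in any neighborhood of $f(Y)$. We do not claim that it is $C^0$-close to $f$, and for $n=2$ we obtain only a concordance. For non-minimal foliations we do not determine exactly when the $h$-principle holds.
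\end{remark}

The idea of the proof is as follows. By \cite{CMP}, $M$ is obtained from an overtwisted manifold by surgery on a Legendrian sphere $\Lambda$. We embed $Y$ in the overtwisted manifold and then remove the finitely many points of $Y\cap\Lambda$. To do so we build into $Y$, in advance, a model in which any number of pairs of intersection points can be cancelled. The model requires $\Lambda$ to be in standard form on a region of a fixed size, whereas a priori this can be arranged only on an uncontrollably small scale. Going many times around a loop with hyperbolic holonomy converts one scale into the other.

Cancelling intersection points in pairs, after creating new pairs to adjust their invariants, is familiar from the Lagrangian Whitney trick of Eliashberg--Murphy \cite{EMu}. There the room for the cancellation comes from a loose negative end. A Whitney trick between Legendrians and contact submanifolds of codimension two was found by Casals--Pancholi--Presas \cite{CPP}. The use of linear holonomy in contact topology goes back to Eliashberg--Thurston \cite{ET}.

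Section \ref{sec:prelim} collects facts on germs and Legendrian isotopies. In Section \ref{sec:pair} we arrange the intersection points in pairs, and in Section \ref{sec:disj} we cancel them. The theorems above are deduced in Section \ref{sec:proofs}.

\section{Germs and elementary moves}\label{sec:prelim}

\subsection{Contact germs}

\begin{lemma}[Uniqueness]\label{lem:unique}
A diffeomorphism between Legendrian foliations which preserves the co-oriented foliations, and extends to a contactomorphism near the singular loci, extends to a contactomorphism near any compact subset.
\end{lemma}

The nonsingular case is proved in \cite[\S3.1]{Hu}; see also \cite[Theorem I.1.2]{Ni2}. One rescales the contact forms to agree on $TY$, matches Lagrangian complements of $T\F$, and applies Moser's argument. The complements form a contractible space, so the same proof works relative to a neighborhood of the singular locus.

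Thus near a nonsingular point the pair $(M,Y)$ has a {\em chart} in
$$J=\big(\RR^n_q\times\RR^n_p\times\RR_z,\ dz-p\cdot dq\big),\qquad Y_0=\{p=0\}.$$
The leaves of $Y_0$ are the level sets of the {\em height} $z$. We call the Legendrians $\{q=\mathrm{const},\ z=\mathrm{const}\}$ {\em fibers}.

\begin{lemma}[Existence]\label{lem:exist}
Let $(f,F_s)$ be a formal realization of $\F$. Near $f(Y)$, the structure $\xi$ is homotopic through almost contact structures to a contact structure for which $f$ is a realization. If $F_s$ is constant in $s$ near a closed set, then the homotopy can be taken constant near that set.
\end{lemma}

\begin{proof}
Identify $Y$ with $f(Y)$, and extend $F_s$ to a path of automorphisms of $TM$ starting at the identity. Pulling back $(\alpha,d\alpha)$ gives almost contact structures $(\alpha_s,\omega_s)$. Put $\beta=\alpha_1|_Y$. The subspaces $TY$ and $\ker\alpha_1$ intersect in $T\F$, where both $d\beta$ and $\omega_1$ vanish. So there is a 2-form $\Omega$ on $TM|_Y$ equal to $d\beta$ on $TY$ and to $\omega_1$ on $\ker\alpha_1$. As $\Omega-d\alpha_1$ vanishes on $TY$, it equals $d\alpha'$ along $Y$ for a 1-form $\alpha'$ that is zero at all points of $Y$. Near $Y$, the form $\alpha_1+\alpha'$ is contact and linearly homotopic to $(\alpha_1,\omega_1)$. Near the given closed set we take the identity automorphisms, $\Omega=d\alpha$ and $\alpha'=0$.
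\end{proof}

\begin{lemma}\label{lem:BEM}
Let $Y^{n+1}\subset(M,\xi)$ be a closed submanifold, and let $\zeta$ be a contact structure near $Y$ which is homotopic there to $\xi$ through almost contact structures. Suppose that the homotopy is constant near all points of $Y$ outside a compact subset of a connected open set $U$, and that $\xi|_U$ is overtwisted. Then there is an isotopy $h_s$, compactly supported in $U$, with $h_1^*\xi=\zeta$ near $Y$.
\end{lemma}

\begin{proof}
Cut off the homotopy, and continue it so as to create an overtwisted disk in $U\setminus Y$. An almost contact structure which is genuine near a closed set is homotopic, relative to that set, to a contact structure \cite[Theorem 1.1]{BEM}. Hence $\zeta$ extends to a contact structure $\xi_1$ which is overtwisted on $U$ and formally homotopic to $\xi$ with compact support in $U$. By \cite[Theorem 1.2]{BEM}, two such overtwisted structures are homotopic through contact structures, again with compact support in $U$. Now apply Gray's theorem.
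\end{proof}

\subsection{Four moves}\label{subsec:moves}

Let $\Lambda$ be a closed Legendrian transverse to a closed Legendrian foliation $Y$. Then $\Lambda\cap Y$ is a finite set of nonsingular points of $Y$. None of the following moves changes the Legendrian isotopy class of $\Lambda$ in $M$.

\smallskip\noindent
{\bf (M1)} {\em Straightening.} Near an intersection point,
$$\Lambda=\{q=-\nabla G(p),\ z=G(p)-p\cdot\nabla G(p)\}$$
for some function $G$. Every Legendrian of this form meets $Y_0$ once and transversally. Making $G$ affine near $0$, by a $C^1$-small change, we can make $\Lambda$ a fiber near the intersection point. We can also move this point to any sufficiently close point of $Y$.

\smallskip\noindent
{\bf (M2)} {\em Sliding along leaves.} A contact Hamiltonian which vanishes on $Y$ and near $S(Y)$ has a flow preserving $Y$. Every compactly supported vector field $X$ tangent to $\F$ extends to a contact vector field of this kind: patch together the local Hamiltonians $-p\cdot X$. So the intersection points can be moved along arbitrary leafwise paths, which we perturb to avoid collisions.

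\smallskip\noindent
{\bf (M3)} {\em Moving a strip.} Let $a\subset\Lambda$ be an arc and let $a'$ be an arc in another Legendrian $D$, with $(\Lambda,a)=(D,a')$ near the endpoints. Suppose that $a$ is homotopic to $a'$, relative to neighborhoods of the endpoints, by a homotopy whose moving part lies in an open set $O$. Suppose also that the loop formed by $T\Lambda|_a$ and $TD|_{a'}$ has Maslov index zero, with $\xi$ trivialized over the homotopy. Then a contact isotopy compactly supported in $O$ carries a neighborhood of $a$ in $\Lambda$ to a neighborhood of $a'$ in $D$. Finitely many disjoint arcs can be treated simultaneously.

Indeed, since the Maslov index is even, the two neighborhoods have parametrizations by $[0,1]\times\RR^{n-1}$ which agree near the ends. Since it is zero and $\pi_1U(n)=\ZZ$, these are homotopic as formal Legendrian immersions relative to the ends. Gromov's $h$-principle \cite{EMi} gives a Legendrian regular homotopy between them. By general position the core arcs stay embedded and disjoint, so the contact isotopy extension theorem applies near them.

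\smallskip\noindent
{\bf (M4)} {\em Adding unknots.} Take standard Legendrian unknots in disjoint Darboux balls which miss $\Lambda$. Join each to $\Lambda$ by an isotropic arc, equipped with a path of Lagrangian planes in its symplectic normal bundle, and form the connected sum along these arcs \cite{DR}. The necks lie arbitrarily close to the arcs, and the arcs can be $C^0$-close to any given paths. Since $n\geq2$, twisting the normal planes changes the Maslov index across a neck by any prescribed integer.

The result is Legendrian isotopic to $\Lambda$. In fact, by the argument for (M3) it depends only on the homotopy classes of the arcs with their Lagrangian planes. These classes can be changed at will by shrinking the balls and moving them along paths in the unitary frame bundle of $\xi$. This reduces us to the usual cusp connected sum with a small standard unknot.

We shall use unknots which meet $Y$, constructed as follows. Put a standard unknot in $\{p_1>0\}\subset J$. A small piece of its front is the graph of a function without critical points. By a $C^0$-small change of this function, create two critical points of adjacent indices. We obtain a standard unknot $\Sigma$ which meets $Y_0$ transversally in two points of different heights. The maps
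\begin{equation}\label{eq:scale}
(q,p,z)\mapsto(bq,\ hb^{-1}p,\ hz),\qquad b,h>0,
\end{equation}
and the translations in $q$ and $z$ produce small copies of $\Sigma$ in any chart.

\section{Pairing the intersection points}\label{sec:pair}

In this section $M^\circ\subset M$ is an open set which contains $\Lambda$ and misses $S(Y)$, and $Y^\circ=Y\cap M^\circ$.

\begin{definition}
A {\em Whitney arc} is an embedded arc $a\subset\Lambda$ with endpoints on $Y$, together with a continuous map $W$ of a half-disk to $M^\circ$ which parametrizes $a$ on the semicircle, and for which $W^{-1}(Y)$ is the diameter. The restriction of $W$ to the diameter is the {\em base} of $a$.
\end{definition}

At each endpoint choose a compatible complex structure on $\xi$ with $iT\Lambda=T\F$, and join $T\Lambda$ to $T\F$ by $e^{i\theta}T\Lambda$, $0\leq\theta\leq\pi/2$. Together with $T\Lambda$ along $a$ and $T\F$ along the base, this gives a loop of Lagrangian planes in the trivial bundle $W^*\xi$. Its Maslov index is the {\em index} of $a$. The index changes sign when $a$ is reversed. It is odd exactly when the two endpoints have opposite intersection signs, orientations being transported along $W$. For the two points of $\Sigma\cap Y_0$ it is the difference of the Morse indices, hence $\pm1$.

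A homotopy of the base in $Y^\circ$ lifts to the normal sphere bundle of $Y$. It therefore extends to a homotopy of $W$, and does not change the index.

\begin{prop}\label{prop:pair}
Let $L^\circ$ be a leaf of $\F|_{Y^\circ}$ which is dense in $Y^\circ$. Suppose that $\Lambda$ is homotopic in $M^\circ$ to a map which misses $Y$. Then $\Lambda$ is Legendrian isotopic in $M$ to a Legendrian in $M^\circ$, transverse to $Y$, whose intersection points with $Y$ are the endpoints of pairwise disjoint Whitney arcs of index $\pm1$ with bases in $L^\circ$.
\end{prop}

\begin{proof}
{\em Step 1: Whitney arcs of odd index.} Perturb $\Lambda$ and the homotopy $H:\Lambda\times[0,1]\to M^\circ$ to be transverse to $Y$. Then $H^{-1}(Y)$ is a compact 1-manifold with boundary in $\Lambda\times\{0\}$. Put it in bridge position by an isotopy of $\Lambda\times[0,1]$ fixed on the boundary. This means that the second coordinate is a Morse function on it, with all interior minima below $1/2$ and all maxima above $1/2$.

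The part above $1/2$ consists of arcs with one maximum each. These are parallel to disjoint arcs in $\Lambda\times\{1/2\}$ across disjoint half-disks. Restricting $H$ to the half-disks, we pair the intersection points of the map $H_{1/2}$ by disjoint Whitney arcs whose endpoints have opposite signs. The existence of such a pairing is invariant under homotopy through maps transverse to $Y$.

Passing a minimum is a finger move. Up to homotopy through transverse maps, it is the connected sum, along an arc in $M^\circ\setminus Y$, with a small sphere which meets $Y$ in two points of opposite sign. In a chart the complement of $Y$ is homotopy equivalent to $S^{n-1}$, and the twice punctured sphere maps to it with degree $\pm1$. Thus the small sphere is unique up to reparametrization and transverse homotopy, and we may take it to be a copy of $\Sigma$. Performing the finger moves one at a time by (M4), we obtain a Legendrian whose intersection points are paired by disjoint Whitney arcs of odd index. By (M1) we may assume that all these points lie on $L^\circ$.

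\smallskip
{\em Step 2: Subdivision.} Let $a$ be one of the Whitney arcs, of index $m$. Its base is homotopic to a concatenation of finitely many leafwise paths and vertical segments in charts. By density, we may assume that the leafwise paths lie in $L^\circ$. By general position, we may assume that the segments lie in disjoint charts which miss $\Lambda$.

For small $h$, subdivide the segments at points of $L^\circ$ into {\em steps} of lengths between $h$ and $2h$. By (\ref{eq:scale}), for each step there is a copy of $\Sigma$ whose two intersection points lie on the plaques through the ends of the step. This copy lies in a box of size $O(h)$ in $p$ and $z$, over a $q$-ball of any fixed radius. The range of heights of each box meets that of a bounded number of others, independently of $h$. So after sliding the steps along the plaques to a bounded number of disjoint $q$-balls, the boxes are disjoint. We may also insert in the base any number of further pairs of tiny steps, one going up and the next going down.

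Let $\Sigma_1,\dots,\Sigma_k$ be the resulting spheres, in their order along the base. Let $\epsilon_j=\pm1$ be the index of an arc in $\Sigma_j$ joining its two intersection points, in the direction of the base. An inserted pair of steps increases $k$ by $2$ and does not change $\sum\epsilon_j$. We can therefore arrange that $|m-\sum\epsilon_j|\leq k+1$.

Choose disjoint chords of the half-disk from the semicircle to the $k$ steps. Using (M4), join $\Sigma_j$ to a point of $a$ along the image of the $j$th chord, which we reroute to $\Sigma_j$ inside its box and in the complement of $Y$. Cut $a$ at each neck, and lead the two loose ends disjointly through the neck to the two intersection points of $\Sigma_j$. This replaces $a$ by $k+1$ disjoint arcs. The pieces of $W$ make them Whitney arcs with bases in $L^\circ$. Here we use that, inside a box, all paths from a given point to $Y$ with interior off $Y$ are homotopic through such paths.

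The indices $m_1,\dots,m_{k+1}$ of the new arcs satisfy
$$m_1+\dots+m_{k+1}=m-(\epsilon_1+\dots+\epsilon_k).$$
Twisting the $j$th neck adds an arbitrary integer to $m_j$ and subtracts it from $m_{j+1}$. The right hand side has the parity of $k+1$ and absolute value at most $k+1$. So we can make every $m_j$ equal to $\pm1$. Repeating this for each arc of Step 1 completes the proof.
\end{proof}

\section{Disjoining a Legendrian foliation from a Legendrian}\label{sec:disj}

The goal of this section is the following result.

\begin{theorem}\label{thm:disj}
Let $(M,\xi)$ be connected and overtwisted, and let $Y\subset M$ be a Legendrian foliation as in Theorem \ref{thm:germ}. Let $\Lambda\subset M$ be a closed Legendrian which is homotopic to a map missing $Y$. Then a neighborhood of $Y$ has a contact embedding into $M\setminus\Lambda$ whose restriction to $Y$ is smoothly isotopic in $M$ to the inclusion.
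\end{theorem}

\subsection{The cancellation model}\label{subsec:model}

We work in $J$, and write
$$q=(q_1,q'),\qquad p=(p_1,p'),\qquad x=(q_1,\dots,q_{n-1}),\qquad t=q_n.$$
In the $q'$-space, let $e$ be the unit vector in the $t$-direction, let $C$ be the closed ball of radius $1/2$ about $8e$, and let $R$ be the closed $1$-neighborhood of the segment from $0$ to $8e$.

Take an embedded {\em arch} in the $(q_1,p_1)$-plane which rises vertically from $(-1,-1/2)$ to $(-1,2)$, crosses to $(1,2)$ inside $[-1,1]\times[2,3]$, and descends vertically to $(1,-1/2)$. Its {\em feet} are the points $(\pm1,0)$. Let $a_0$ be a Legendrian lift to the $(q_1,p_1,z)$-space. The heights $z_\pm$ of the feet satisfy $z_+-z_-=A$, where $A>0$ is the area under the arch. Near $a_0$ choose coordinates $(u,v,w)$, with $u$ and $v$ depending only on $(q_1,p_1)$, such that
\begin{gather*}
dz-p_1dq_1=dw-v\,du,\\
a_0=\{v=w=0,\ |u|\leq2\},\qquad\{p_1=0\}=\{u=\pm1\}.
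\end{gather*}
We let $u$ increase from the left foot to the right one, so that the inner side of the arch is $v<0$. A neighborhood of the Legendrian disk $B=a_0\times R\times\{p'=0\}$ is then identified with a neighborhood of the zero section of $J^1B$, with fiber coordinates $(v,p',w)$.

For $c\in C$ and a function $G(u,p')$ consider the Legendrian
$$D_c^G=\{v=\p_uG,\quad q'=c-\p_{p'}G,\quad w=G-p'\cdot\p_{p'}G\}.$$
For fixed $G$, different values of $c$ give disjoint Legendrians. The Legendrian $D_c=D^0_c$ is $a_0\times\{c\}\times\RR^{n-1}_{p'}$. It meets $Y_0$ in two points and consists of fibers where $p_1\leq2$. The part of $a_0\times\{c\}\times\{0\}$ between the feet is a Whitney arc of index $\pm1$, because the tangent line of the arch makes half a turn.

For a small $r>0$ choose functions as follows:
\begin{itemize}
\item $\kappa(u)\in[0,1]$ is supported in $(-2,2)$ and equals $1$ on $[-3/2,3/2]$;
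\item $\varphi(u)$ is supported in $(-3/2,3/2)$ and equals $-2u$ on $[-5/4,5/4]$;
\item $\rho(p')\in[0,1]$ is supported in $\{|p'|<r\}$, equals $1$ near $0$, and satisfies $|p'||\nabla\rho|\leq1/100$;
\item $\tilde\rho(p')$ equals $1$ near $0$ and is supported in the interior of $\{\rho=1\}$.
\end{itemize}
For $\eta>0$ put
$$G_\theta=\begin{cases}8\theta\,\kappa(u)\rho(p')\,p_n,&0\leq\theta\leq1,\\
G_1+(\theta-1)\,\eta\,\varphi(u)\tilde\rho(p'),&1\leq\theta\leq2.\end{cases}$$
The first stage carries the middle of $D_c$ from $q'=c$ to $q'=c-8e$. The second pushes it slightly toward the inside of the arch. Let
$$T=\bigcup_{c\in C,\ \theta\in[0,2]}D_c^{G_\theta}\cap\{|p'|\leq r\}.$$
We take $\eta$ so small that $T$ lies over $B$, with fiber coordinates $O(r)$. At $p'=0$ we have
\begin{equation}\label{eq:slice}
\begin{array}{lll}
v=w=0,& q'=c-8\theta\kappa(u)e&\quad\text{for }\theta\leq1,\\[2pt]
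v=(\theta-1)\eta\varphi'(u),\quad& q'=c-8\kappa(u)e&\quad\text{for }\theta\geq1.
\end{array}
\end{equation}

The second stage is much too small to remove the intersections with $Y_0$. We therefore bend $Y_0$, near $q'=0$, so that it runs just inside the arch. Let $P_\pm=\{q_1=\pm1,\ z=z_\pm\}\subset Y_0$.

\begin{lemma}\label{lem:model}
There are a box $Q_1=\{|q_1|\leq1,\ |q'|\leq3/4,\ z\in I_1\}\subset Y_0$, with $I_1$ a compact interval, and a formal realization $(f_1,F_s)$ of the foliation of $Y_0$ in $J$, such that:
\begin{enumerate}
\item $f_1$ is isotopic to the inclusion, relative to a neighborhood of $P_-\cup P_+$ and with compact support in $\{|q'|<1\}$;
\item $F_s$ is constant in $s$ near $Q_1\cup P_-\cup P_+$ and outside that support;
\item $f_1^{-1}(T)\subset Q_1\cup P_-\cup P_+$;
\item $f_1(Y_0)$ misses $D_c^{G_2}$ for every $c\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
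Choose an isotopy $\Gamma_\sigma:\RR\to\RR^2$, $\sigma\in[0,1]$, of the $q_1$-axis which moves only a compact part of the open segment between the feet and keeps it strictly under the arch. We require that $\Gamma_1([-1,1])$ lies in the strip $\{|u|\leq1,\ -\eta\leq v\leq0\}$. The number $A_\sigma=\int_{-1}^1\Gamma_\sigma^*(p_1dq_1)$ is less than $A$. So there are increasing diffeomorphisms $\psi_\sigma$ of $\RR$, with $\psi_0$ the identity, such that $\psi_\sigma(z)=z$ near $z_-$ and $\psi_\sigma(z)=z-A_\sigma$ near $z_+$.

Let $I_1\supset[z_-,z_+]$ be a long interval. Choose functions $Z_\sigma(q_1,z)$ with $\p_zZ_\sigma>0$, equal to $z$ for $\sigma=0$ and outside a compact set, such that
$$Z_\sigma(q_1,z)=\psi_\sigma(z)+\int_{-1}^{q_1}\Gamma_\sigma^*(p_1dq_1)\qquad\text{near }[-1,1]\times I_1.$$
Note that $Z_\sigma=z$ near $(\pm1,z_\pm)$. Let $\sigma(q')$ be a cutoff function supported in $\{|q'|<1\}$ and equal to $1$ near $\{|q'|\leq3/4\}$. Define $f_1(q_1,q',z)$ to be the point with planar coordinates $\Gamma_{\sigma(q')}(q_1)$, with the same $q'$, with $p'=0$, and with height $Z_{\sigma(q')}(q_1,z)$. Scaling $\sigma$ to zero proves (1).

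Let $F_1$ send $\p_{q_j}$ to $\p_{q_j}$ for $j\geq2$, send $\p_{q_1}$ to the lift of $\Gamma_\sigma'$ to the contact structure, and agree with $df_1$ on $\p_z$. The linear homotopy $F_s$ from $df_1$ to $F_1$ is injective, since it is triangular with constant nonzero diagonal. Thus $(f_1,F_s)$ is a formal realization, and (2) follows from the formula for $Z_\sigma$.

As $f_1(Y_0)\subset\{p'=0\}$, we can read off (3) and (4) from (\ref{eq:slice}). If $\theta\leq1$, or if $u$ is outside the support of $\varphi$, the point lies on $a_0$. It can then belong to $f_1(Y_0)$ only at a foot, and so lies in $P_\pm$. Otherwise $|q'|\leq1/2$, so $\sigma=1$. The curve $v=(\theta-1)\eta\varphi'(u)$ meets the image of $\Gamma_1$ only between the feet, which gives (3) if $I_1$ is long enough. For $\theta=2$ this curve has $v=-2\eta$ on $|u|\leq5/4$, so it misses the image of $\Gamma_1$. This gives (4).
\end{proof}

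Let $I$ be a compact interval whose interior contains $[z_--1,z_++1]$ and all heights occurring in $T$, in $Q_1$, in $f_1(Q_1)$ and in the moving part of the isotopy in (1). We are free to translate the whole model in the $z$-direction.

\subsection{Proof of Theorem \ref{thm:disj}}

We may replace $Y$ by any smoothly isotopic Legendrian foliation with the same germ. We may also replace $\Lambda$ by any Legendrian isotopic one, since this can be undone at the end by an ambient contact isotopy.

\smallskip\noindent
{\em Step 1: A chart around a hyperbolic loop.} The dense hyperbolic leaf $L$ contains an embedded loop $\gamma$ with nontrivial linear holonomy. If its normal bundle in $L$ is not orientable, replace it by a nearby embedded loop which covers it twice. Orient $\gamma$ so that the derivative of its holonomy is $\lambda^{-1}<1$. By Sternberg's theorem \cite{St} the holonomy is smoothly conjugate to its linear part. So Lemma \ref{lem:unique} identifies $(M,Y)$ near $\gamma$ with $(J/\tau,Y_0/\tau)$ near the circle $\{x=p=z=0\}$, where
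$$\tau(x,t,p,z)=(x,\ t+20,\ \lambda p,\ \lambda z).$$

The complement of $\gamma$ is overtwisted. Indeed, $\gamma$ is a subcritical isotropic circle, so by the $h$-principle \cite{EMi} a contact isotopy moves it off a ball containing an overtwisted disk. By general position, $\Lambda$ and the given homotopy of $\Lambda$ miss $\gamma$. Choose a tubular neighborhood $V$ of $\gamma$, inside the chart, which misses this homotopy, $S(Y)$ and an overtwisted disk. The contact dilations
$$(x,t,p_x,p_t,z)\mapsto(bx,t,bp_x,b^2p_t,b^2z)$$
commute with $\tau$ and preserve $Y_0$. We may thus assume that $V$ contains any prescribed compact subset of $J/\tau$.

Translate the model upward so far that $I\subset(0,\infty)$ and $I\cap\lambda I=\emptyset$. Then $\{z\in I\}$ injects into $J/\tau$. Define
\begin{align*}
\Pi_\infty&=\{|x|\leq4,\ t\geq2,\ |p|\leq4,\ z\in I\},\\
\Pi&=\Pi_\infty\cap\{t\leq10\},\\
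\A_b&=\{|x|\leq b,\ p=z=0\}/\tau\ \subset L.
\end{align*}
In the quotient, $\Pi_\infty$ spirals onto $\A_4$. Note that $T\cap\{t\geq2\}\subset\Pi$. The sets
$$K_0=T\cup f_1(Q_1)\cup\Pi_\infty\cup\A_4,\qquad K=K_0\cup\A_{20}$$
are compact. We assume that they lie in $V$, together with the isotopy of Lemma \ref{lem:model}. Extend $f_1$ to $Y$ by the inclusion, and put $Q=f_1^{-1}(K_0)$.

\begin{claim}\label{claim:leaf}
For $z\in I$, the complement of $Q$ in the plane $\RR^n\times\{z\}\subset Y_0$ is connected. After possibly reversing $q_1$ in the choice of the chart, the component $L^\circ$ of $L\setminus Q$ which contains $\A_{20}\cap\{q_1>4\}$ is dense in $Y\setminus Q$.
\end{claim}

The proof of the claim is postponed to the end of the section.

\smallskip\noindent
{\em Step 2: Installing the model.} By Lemma \ref{lem:model}, the formal realization $f_1$ is genuine near $f_1^{-1}(K)$. Let $U$ be the component of $M\setminus K$ which contains $M\setminus V$. It is overtwisted. By the first assertion of the claim, it contains the image of the support of the homotopy $F_s$. Lemmas \ref{lem:exist} and \ref{lem:BEM} give an isotopy $h_s$, compactly supported in $U$, such that $h_1f_1(Y)$ is a Legendrian foliation with the foliation $\F$. By Lemma \ref{lem:unique} its germ is that of $Y$.

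We rename $h_1f_1(Y)$ as $Y$. Near $K$ it coincides with the model. Moreover $\Lambda$ misses $K$, and it is homotopic in $M\setminus K$ to a map which misses the new $Y$: first follow $h_s(\Lambda)$, and then the image under $h_1$ of the old homotopy. By general position this homotopy can be taken in
$$M^\circ=M\setminus(K_0\cup S(Y)).$$
From now on $Y$ is fixed and only $\Lambda$ moves.

\smallskip\noindent
{\em Step 3: Collecting the intersection points.} Apply Proposition \ref{prop:pair} in $M^\circ$, with the leaf $L^\circ$. We obtain Whitney arcs $a_1,\dots,a_l$, which we orient so that each has the same index as the arch. Choose distinct points $c_1,\dots,c_l\in C$. By (M2), move the initial point of $a_i$ within $L^\circ$ to the point $q=(9,c_i)$ of $\A_{20}$. Move its terminal point back along the base, then along the path just used, and then straight to $q=(11,c_i)$. The base of $a_i$ is now homotopic to the segment $[9,11]\times\{c_i\}$.

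Make $\Lambda$ a fiber near each intersection point by (M1). There are no other intersection points, so for small $\delta>0$ the set
$$\N_\delta=\{|x|\leq20,\ 0\leq t\leq20,\ |p|\leq\delta,\ |z|\leq\delta\}$$
meets $\Lambda$ exactly in these $2l$ fibers, and meets $Y$ in $\{p=0\}$. We may assume that $a_i\cap\N_\delta$ consists of the positive $p_1$-axes of its two fibers.

Consider the arch over the base segment whose top is at $p_1=\delta/4$, $p'=0$. The half-disk of $a_i$ gives a homotopy from $a_i$ to this arch which is fixed near the endpoints and otherwise lies in $M^\circ\setminus Y$. When $n=2$, the two paths may at first differ by a power of the meridian of $Y$. We remove this difference by winding $a_i$ around one of its endpoints in $\Lambda$, and decreasing $\delta$. The moving parts of these homotopies form a compact set disjoint from $Y\cup K_0$.

\smallskip\noindent
{\em Step 4: Magnification.} This is the only step that uses $\lambda\neq1$. Let $k$ be a large integer and $\eps=\lambda^{-k}$. We move $\Pi$ by the cotangent lifts of two successive isotopies of the $q$-space. The first stretches the $t$-axis. It is the identity for $t\leq3$, has derivative at least $1$, and ends with the translation by $20k$ for $t\geq4$. The second is the shear
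$$q_1\mapsto q_1+s\,g(t-20k),\qquad 0\leq s\leq1,$$
where $g$ increases from $0$ to $10$ on $[4,5]$ and is constant on either side of this interval.

Both lifts preserve $z$, so they give an isotopy of embeddings of $\Pi$ in $J/\tau$. It extends by the identity over the rest of $T$. During the stretching, $\Pi$ stays in $\Pi_\infty$. During the shear, the moving part lies in $\N_{O(\eps)}$, as one sees by applying $\tau^{-k}$. So $Y=\{p=0\}$ near the moving set. The Hamiltonians are linear in $p$, and cutting them off gives a contact isotopy of $M$ which preserves $Y$. Its final map $\Phi$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(q_1,q',p,z)=(q_1+10,\ q',\ \eps p,\ \eps z)\qquad\text{on }\Pi\cap\{t\geq5\}.
\end{equation}
It sends $(\Pi\cup T)\cap\{t\leq4\}$ into $K_0$, and $\Pi\cap\{4\leq t\leq5\}$ into the part of $\N_\delta$ where $4\leq t\leq5$. Both of these sets miss $\Lambda$.

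Using (M1), raise the fibers over $(10\pm1,c_i)$ to the heights $\eps z_\pm$ on $\{|p|\leq\delta/2\}$. This is a perturbation of size $O(\eps)$, so the homotopies of Step 3 persist. Now replace $\Lambda$ by $\Phi^{-1}(\Lambda)$. By (\ref{eq:Phi}), near $\Pi\cup T$ the Legendrian $\Lambda$ consists exactly of the fibers through the feet of $D_{c_1},\dots,D_{c_l}$. These feet are all the points of $\Lambda\cap Y$.

\smallskip\noindent
{\em Step 5: Moving the arcs.} We shall keep $\Lambda$ fixed near
$$E=\big(T\cap\{t\leq2\}\big)\cup\big(\Pi\cap\{t\leq7\}\big)\cup\big(\Pi\cap\{|p|\leq1\}\big).$$
For small $\eps$, the moving parts of the homotopies of Step 3 miss $\Phi(E)$, because $\Phi(E)\subset K_0\cup\N_{O(\eps)}$. Continue them by lowering the arches within $\{q'=c_i,\ p'=0\}$ until they become the images under $\Phi$ of the model arches. This takes place in $\{p_1\geq2\eps,\ t>7\}$, so it also misses $\Phi(E)\cup Y$.

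After applying $\Phi^{-1}$, we have a homotopy from $a_i$ to the Whitney arc of $D_{c_i}$ with moving part in $M\setminus(Y\cup E)$. The two arcs have the same index. By (M3), a contact isotopy supported away from $Y\cup E$ makes $\Lambda$ agree with $D_{c_i}$ near $a_0\times\{c_i\}\times\{0\}$, for all $i$. Both $\Lambda$ and $B$ have dimension $n$. So after a generic Legendrian perturbation away from $Y\cup E$ and from these arcs, $\Lambda$ meets $B\cap\{t\geq2\}$ only along the arcs. Consequently
\begin{equation}\label{eq:near}
\Lambda=D_{c_1}\cup\dots\cup D_{c_l}\qquad\text{near }B\cap\{t\geq2\}.
\end{equation}
Here and below the legs of the arch are understood to be prolonged downward. Then the same equality holds near $E$.

\smallskip\noindent
{\em Step 6: Cancellation.} We first extend (\ref{eq:near}) to a neighborhood of $T$. Choose $\chi:B\to[0,1]$ which vanishes near $\{t\leq3\}\cup\{p_1\leq1/4\}$ and equals $1$ near $\{t\geq6\}\cap\{p_1\geq1/2\}$. Write points of $J^1B$ as $(b,\pi,w)$, where $\pi=(v,p')$. For $0\leq s<1$, the maps
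$$\Psi_s(b,\pi,w)=(b,\ \mu_s\pi+w\,d\mu_s,\ \mu_sw),\qquad\mu_s=1-s\chi,$$
are contactomorphisms which preserve every $D_c$. The fiber coordinates on $\Psi_s(T)$ are $O(r)$, uniformly in $s$. Since $\chi$ does not depend on $r$, we may assume that $r$ was chosen so small that:
\begin{itemize}
\item the part of $\Psi_s(T)$ over the support of $\chi$ lies in $\Pi\setminus Y$;
\item the part of $\Psi_s(T)$ over $\{\chi<1\}$ lies in $E$.
\end{itemize}
By the first property, the restriction of $\Psi_s$ to a neighborhood of $T$ extends to a contact isotopy of $M$ supported away from $Y$. As $s\to1$, the part of $\Psi_s(T)$ over $\{\chi=1\}$ enters any neighborhood of $B\cap\{t\geq2\}$. So by the second property and (\ref{eq:near}), for $s$ close to $1$ we have $\Lambda=\bigcup D_{c_i}$ near $\Psi_s(T)$. Replace $\Lambda$ by $\Psi_s^{-1}(\Lambda)$. Then $\Lambda=\bigcup D_{c_i}$ near $T$, and $\Lambda\cap Y\subset T$.

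Finally, replace the pieces $D_{c_i}\cap\{|p'|\leq r\}$ of $\Lambda$ by $D_{c_i}^{G_\theta}\cap\{|p'|\leq r\}$, for $0\leq\theta\leq2$. The pieces are fixed near their boundaries, remain pairwise disjoint, and stay in $T$, which contains no other points of $\Lambda$. So this is a Legendrian isotopy. Since $Y$ coincides with the model near $T$, Lemma \ref{lem:model}(4) shows that the final Legendrian misses $Y$.

It remains to prove the claim.

\begin{proof}[Proof of Claim \ref{claim:leaf}]
For $z\in I$, the intersection of $Q$ with $\RR^n\times\{z\}$ consists of the half-strip $\{|x|\leq4,\ t\geq2\}$, possibly a plaque of $Q_1$, and possibly a compact convex piece of $P_-$ or $P_+$ which joins the two. As $z_-\neq z_+$, there is at most one such piece. So the complement of $Q$ is connected, both in the plane and in the open half-strip $\{|x|<5,\ t>-2\}$.

Those open half-strips which lie in $L$ are pairwise disjoint, miss $\A_{20}$, and form a locally finite family in the leaf topology. Hence removing $Q$ does not disconnect any component of $L\setminus\A_4$. If $L\setminus\A_4$ is connected, which is always the case for $n\geq3$, we are done.

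Otherwise $n=2$ and there are two components $L_\pm$, on the sides $\pm q_1>0$. Let $\Omega_\pm\subset Y\setminus S(Y)$ be the set of limits of sequences in $L_\pm$ which leave every compact subset of $L$. Since $L_\pm$ has compact boundary, $\Omega_\pm$ is closed and is a union of leaves. As $L$ is dense, $\Omega_+\cup\Omega_-$ contains all the other leaves, and hence all of $Y\setminus S(Y)$. One of the two sets therefore contains $L$, and so equals $Y\setminus S(Y)$. The corresponding component is dense, and we choose the sign of $q_1$ so that it is $L_+$.
\end{proof}

This completes the proof of Theorem \ref{thm:disj}. \qed

\section{Flexibility and rigidity of Legendrian foliations}\label{sec:proofs}

\subsection{The case of a dense hyperbolic leaf}

\begin{proof}[Proof of Theorems \ref{thm:germ} and \ref{thm:main}]
We may assume that $M$ is connected. In a Darboux ball disjoint from $f(Y)$, take a loose Legendrian sphere $\Lambda_0$ which is formally isotopic to the standard unknot \cite{Mu}. Contact $(+1)$-surgery on a loose sphere gives an overtwisted manifold \cite[Theorem 1.1]{CMP}; call it $M'$. There is a Weinstein cobordism $X$ from $M'$ to $M$, trivial outside the ball, with one handle. Its attaching sphere is a Legendrian $\Lambda\subset M'$ and its belt sphere is $\Lambda_0$. The Liouville flow gives a contactomorphism $M'\setminus\Lambda\to M\setminus\Lambda_0$.

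After shrinking $N$, we regard $f$ as an embedding into $M'\setminus\Lambda$. By Lemma \ref{lem:BEM} there is an isotopy $h_s$ of $M'$ such that $h_1f$ is a contact embedding near $Y$. The isotopy $h_s(\Lambda)$ disjoins $\Lambda$ from $h_1f(Y)$. So Theorem \ref{thm:disj} gives a contact embedding $g'$ of a neighborhood of $Y$ into $M'\setminus\Lambda$, with $g'|_Y$ isotopic to $f|_Y$ in $M'$. Let $g$ be its composition with the Liouville flow.

To compare $g$ with $f$, note that the smooth type of $X$ depends only on the formal class of $\Lambda_0$. The standard unknot is the belt sphere of the upper handle in a cancelling pair of Weinstein handles of indices $n$ and $n+1$. Hence $X$ embeds smoothly in $M\times[0,1]$, with positive end $M\times\{1\}$, and as the product with $[1/2,1]$ outside the ball. Now concatenate the cylinder $f(Y)\times[0,1/2]$, the trace of the isotopy from $f|_Y$ to $g'|_Y$ in a collar of $M'\subset X$, and the Liouville trajectories through $g'(Y)$. This is a concordance from $f|_Y$ to $g|_Y$. In codimension $n\geq3$, concordance implies isotopy \cite{Hud}.

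For the last assertion of Theorem \ref{thm:germ}, let $N$ be a closed tubular neighborhood of $Y$. The manifold $N\times[0,1]$ has an almost complex structure induced by $\zeta$. It has dimension $2n+2\geq6$ and handles of index at most $n+1$. By Eliashberg's theorem \cite{CE}, this structure is homotopic to that of a Stein domain. Apply the first assertion to the inclusion of $N\times\{1\}$ in its boundary.

Theorem \ref{thm:main} follows from Theorem \ref{thm:germ} and Lemma \ref{lem:exist}.
\end{proof}

\subsection{The case of an invariant measure}

If $\beta$ defines a nonsingular foliation $\F$, then the section $[\beta]$ of the cosphere bundle $S^*Y$ is a realization of $\F$. By Lemma \ref{lem:unique}, every realization extends to a contact embedding of a neighborhood of this section.

\begin{prop}\label{prop:rigid}
Suppose that $\F$ has an invariant transverse measure of full support. Then $\F$ has a formal realization in an open subset of $S^*Y$ which is not homotopic there to a realization.
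\end{prop}

\begin{proof}
First, $[\beta]$ is a $C^0$-limit of sections $[\beta']$ with $\beta'$ closed and nowhere zero. The argument is standard; compare \cite{ET}. The measure defines a closed current of degree one. Average its pull-backs, with a smooth weight, over a finite-dimensional family of diffeomorphisms which are $C^1$-close to the identity and whose evaluation at each point is a submersion. The result is a smooth closed form. Its value at a point is the integral of covectors close in direction to $\beta$ against a positive measure, which is nonzero because the support is full.

Let $c\subset Y$ be a circle inside a ball, let $\nu^*c$ be its conormal bundle, and let $M\subset S^*Y$ be the complement of the unit conormal bundle. Since $S^n$ is simply connected, $\beta$ is homotopic through nowhere zero forms to one that is positive on the tangent vectors of $c$. This gives an isotopy of the section $[\beta]$ into $M$. Carrying the bundle data along the isotopy, we obtain a formal realization in $M$.

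Suppose that it is homotopic to a realization. Then a neighborhood of $[\beta]$ has a contact embedding in $M$. The symplectization of this neighborhood contains the graph of a closed form $\beta'$. We thus get a Lagrangian embedding of $Y$ in $T^*Y\setminus\nu^*c$ whose projection to $Y$ is homotopic to the identity. Its Liouville class is represented by a closed form on the base, which can be chosen to vanish near $c$. Subtracting this form gives a closed exact Lagrangian $\mathcal L$ disjoint from $\nu^*c$.

This is impossible. Intersection results of this type go back to Lalonde--Sikorav \cite{LS}, and here is a short deduction. By Guillermou \cite{Gu}, there is a complex of sheaves on $Y\times\RR$ whose microsupport, off the zero section, is the cone over the Legendrian lift of $\mathcal L$, and which is zero near $Y\times\{-\infty\}$ and constant of rank one near $Y\times\{+\infty\}$. Restrict it to $c\times\RR$, which is non-characteristic, and push it forward to $\RR$. Since $\mathcal L\cap\nu^*c=\emptyset$, the result has microsupport in the zero section, so it is locally constant. But its stalks at the two ends are $0$ and $H^*(c)$.
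\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
A minimal set of a codimension one foliation of a closed manifold either supports an invariant transverse measure or contains a hyperbolic leaf. This is proved by Deroin--Kleptsyn \cite[\S1]{DK}, extending results of Sacksteder and Ghys. If the minimal foliation $\F$ has a hyperbolic leaf, then (1) holds, and so does (2) by Theorem \ref{thm:main}. Otherwise it has an invariant measure, which has full support by minimality. A holonomy germ with a fixed point which preserves such a measure is the identity, so (1) fails. By Proposition \ref{prop:rigid}, (2) fails as well.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We use the following theorem of Meigniez \cite[Theorem A$'$]{Me}. Consider a compact connected manifold of dimension at least four, with a co-oriented codimension one Haefliger structure and a nowhere zero vector field. Suppose that the Haefliger structure restricts to a foliation of the boundary, and that along the boundary the vector field is tangent to the boundary and positively transverse to this foliation. Then, relative to the boundary, these data are homotopic to a minimal foliation and a vector field transverse to it.

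Homotope $\h$ so that it is $\ker d\theta$ on a tubular neighborhood $S^1_\theta\times D^n$ of a circle. Inside this neighborhood take $Y_1=S^1_\theta\times S^1\times D^{n-1}$. Give $Y_1$ the pull-back of a foliation of $S^1_\theta\times S^1$ which is transverse to $\p_\theta$ and has a hyperbolic closed leaf. The classifying space of co-oriented codimension one Haefliger structures is 2-connected \cite{Th}. So the structure on $\p Y_1$, being pulled back from a surface, is null-homotopic and extends over the complement of $Y_1$. Apply Meigniez's theorem to this complement, with a vector field which is transverse to $\h$ and equals $\p_\theta$ near $Y_1$.

Every leaf in $Y_1$ meets $\p Y_1$. Hence the resulting foliation $\F$ of $Y$ is minimal, has a hyperbolic leaf, and is homotopic to $\h$. Composing the maps $F_s$ with a path of automorphisms of $TY$ that carries $T\F$ to $\h$ makes $f$ a formal realization of $\F$. Now apply Theorem \ref{thm:main}.
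\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S5}]
The normal bundle of a realization is $T^*\F$. The normal Euler class of a closed oriented 3-manifold in $S^5$ is zero, so the condition is necessary.

Conversely, if the Euler class is zero, choose a framing $(e_1,e_2,e_3)$ of $Y$ with $e_1,e_2$ tangent to $\F$ and $e_3$ positively transverse. By \cite{Ka}, the induced spin structure extends over a 4-manifold $W$ obtained from a ball by attaching 2-handles with even framings. Then $W\times[0,1]$ is a boundary connected sum of copies of $S^2\times D^3$, so it embeds in $\RR^5$. We obtain an embedding $f:Y\to\RR^5$ with a normal framing, such that the combined framing is a map $Y\to SO(5)$, up to homotopy, which lifts to $Spin(5)$.

Since $Spin(5)/SU(2)=S^7$, this map is homotopic into $SU(2)$. Identify $T\RR^5$ with the sum of the standard contact structure and its Reeb direction. With a suitable ordering of the five vectors, the homotopy deforms $df(e_1),df(e_2)$ to a unitary basis of the contact structure and $df(e_3)$ to the Reeb vector. So $f$ is a formal realization, and Theorem \ref{thm:main} applies.
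\end{proof}

\begin{exam}
Let $Y$ be the unit tangent bundle of a closed oriented hyperbolic surface, or the mapping torus of a matrix in $SL(2,\ZZ)$ with trace greater than $2$. It has a coframe $\beta_0,\beta_+,\beta_-$ with $d\beta_\pm=\pm\beta_0\wedge\beta_\pm$. The Anosov foliation $\ker\beta_+$ is minimal, has hyperbolic leaves and has zero Euler class. It is therefore realized in the standard $S^5$. Every neighborhood of $[\beta_+]$ in $S^*Y$ contains the hypersurface $\{[\beta_++s\beta_-]:|s|\leq\eps\}$ for small $\eps$. With the form $\beta_++s\beta_-$, this hypersurface is one of the non-Weinstein Liouville domains with disconnected boundary studied by McDuff \cite{Mc} and Mitsumatsu \cite{Mi}. Thus these domains embed as Liouville hypersurfaces in the standard contact $5$-sphere.
\end{exam}

\end{document}
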